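# Semi-parametric estimation of shifts in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many noisy translates of an unknown pattern are observed. We ask how accurately they can be aligned and averaged by a feasible algorithm. We build a polynomial-time estimator which needs no smoothness, no genericity and no non-vanishing Fourier coefficient. With $J$ curves, $n$ points per curve and $K$ frequencies, its squared error is at most
$$n^{-1}\big(1+K/J+\min\{K^{1/2},K^{3/4}J^{-1/4}\}\big),$$
up to logarithmic factors. Exhaustive search avoids the last term, and we prove that no low-degree polynomial estimator does. We deduce matching rates over Sobolev balls. In particular, low-degree estimators need the cube of the statistically sufficient number of curves to reach the parametric accuracy.

## 1. Introduction

When individuals go through the same event at different times, their curves have to be aligned before they are averaged. The simplest model of this situation is
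$$Y_{ij}=f(t_i-\theta_j)+\varepsilon_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,J, \tag{1}$$
where both the periodic pattern $f$ and the shifts $\theta_j$ are unknown.

Gamboa, Loubes and Maza in [11] looked for a fast alignment method requiring no prior knowledge of $f$. They minimize the dispersion of the rephased Fourier coefficients, and prove asymptotic normality for a fixed pattern and a fixed $J$. Their criterion is not convex, however, and this theory does not tell how much can be gained from a large number of curves when each of them is very noisy.

The statistical side of the problem has since been widely studied. Vimond in [19] obtains efficient estimators of the shifts. Bigot and Gadat in [4] estimate $f$ by deconvolution when the law of the shifts is known. Bigot and Gendre in [5] reach the rate $(nJ)^{-2s/(2s+1)}$ for patterns of smoothness $s$, provided that the first Fourier coefficient stays away from zero and that $J$ does not grow too fast. Under the name of *multi-reference alignment*, the model is analyzed at fixed bandwidth and high noise in [15] and [3].

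The closest works let the bandwidth $K$ grow. Write $\rho$ for the signal-to-noise ratio of one curve. For a random Gaussian pattern, Romanov, Bendory and Ordentlich in [16] show that about $K/\rho$ curves suffice once $\rho$ exceeds a multiple of $\log K$, but their estimator takes exponential time. Dou, Fan and Zhou in [9] obtain minimax rates for patterns whose coefficients are all bounded below. At low noise they use a global maximizer of the likelihood. Their guarantee for bispectrum inversion requires $J\gtrsim(K/\rho)^3\log K$ for a flat spectrum, and is void if one coefficient vanishes. Finally, the alignment criterion is hard to optimize for adversarial data [2], which says nothing about data drawn from (1).

Hence it remains to find what a feasible method can guarantee for an arbitrary pattern. Our answer is governed by
$$\psi(K,J)=\min\{K^{1/2},\,K^{3/4}J^{-1/4}\}. \tag{2}$$
Up to logarithms, a polynomial-time estimator recovers every pattern with squared error $(1+K/J+\psi)/n$, and aligns every curve with the same accuracy (Theorem 2.1). Conversely, there are patterns of energy nearly $\psi/n$ for which low-degree polynomials of the data learn almost nothing about the pattern or the shifts (Theorem 3.1). The first result is unconditional. The second is a theorem about polynomial estimators, and is only evidence as regards all polynomial-time algorithms.

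Our estimator learns high-order moments by repeated projections. This idea is due to Li and Liu in [13], for Gaussian mixtures; see also [8]. Its first step is the eigenvector computation on fourth moments used by Aizenbud, Landa and Shkolnisky in [1]. What is new is to project one frequency at a time at every order, to show that the higher orders need no more curves than the first step, and to extract an arbitrary pattern from the result. The lower bound starts from the cumulant inequality of Schramm and Wein in [17], which was applied to clustering in [10].

Section 2 describes the estimator and bounds its risk. Section 3 contains the lower bound. Section 4 derives the number of curves needed and the rates over Sobolev balls. The auxiliary results are stated in Section 5 and proved in Section 6.

## 2. Semi-parametric estimation in polynomial time

### 2.1. Model

Let $n\ge3$ be odd, $J\ge 2$ and $K_n=(n-1)/2$. As in [11], we work with the Fourier form of (1):
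$$d_{jl}=e^{-il\alpha_j}c_l+w_{jl},\qquad j=1,\dots,J,\quad l=1,\dots,K_n. \tag{3}$$
Here $c=(c_l)_{l\ge1}$ is the sequence of Fourier coefficients of $f$, and $\alpha_j$ is the $j$-th shift expressed as an angle. The variables $\sqrt n\,w_{jl}$ are independent standard complex Gaussians, so their real and imaginary parts are independent $\mathcal N(0,1/2)$. We drop the negative frequencies, which are conjugates, and the frequency $0$, which is not shifted. If $f$ has degree at most $K_n$, then (3) is exactly the discrete Fourier transform of (1).

We write $R_\alpha c=(e^{-il\alpha}c_l)_l$, and $\|\cdot\|$ for the Euclidean or operator norm. The only assumption is the normalization $\|c\|\le1$. The letter $C$ denotes absolute constants, and $L$ is the smallest even integer above $C_0\log(nJ)$, where $C_0\ge8$ is a large enough absolute constant.

### 2.2. Identifiability

We take $\alpha_1=0$, as in [11]. The pattern is then the noiseless first curve, so it is always identifiable. The other shifts are arbitrary.

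A shift is only identifiable modulo the periods of $f$. We therefore measure the error of $\hat\alpha_j$ by $\|R_{\hat\alpha_j}c-R_{\alpha_j}c\|$, which makes sense for every pattern.

### 2.3. Estimation

**Replicates.** We first split the noise, by a classical device (see [14]). Let $M=2L^3$. Simulate independent $J\times K_n$ standard complex Gaussian arrays $g^1,\dots,g^M$, and form the $M$ arrays
$$\sqrt{n/M}\,d+g^m-\frac1M\sum_{i}g^i,\qquad m=1,\dots,M.$$
A covariance computation shows that they are independent. Each has rows of the form
$$Y_j=R_{\alpha_j}(x+\xi_j),\qquad x=\sqrt{n/M}\,(c_l)_{l\le K_n}, \tag{4}$$
with independent standard complex Gaussian vectors $\xi_j$. A *fresh* array is one that has not been used before.

Let $G$ be the group of multiples of $2\pi/n^2$ modulo $2\pi$. Since $\pi K_n\|x\|/n^2\le1$,
$$\text{for every }\alpha\text{ there is }\beta\in G\text{ with }\|R_\beta x-R_\alpha x\|\le1. \tag{5}$$

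Fix $K\le K_n$ and $S\subset\{1,\dots,K\}$. We use two procedures to estimate the restriction $x_S$.

**Pairwise alignment.** Take three fresh arrays $Y,Y',Y''$, restricted to $S$. Let $\beta_j$ minimize $\|Y_j-R_\beta Y'_1\|$ over $G$, and set
$$P(S)=\frac1J\sum_jR_{-\beta_j}Y''_j.$$

**Filtering pass.** We build real-multilinear functions $F^r_t$ of $r$ vectors, indexed by $t\in\mathbb Z$. Start from $F^1_t(y)=y_t\mathbf 1_{\{t\in S\}}$. For $2\le r\le L$, define the vector
$$A^r_t(y^1,\dots,y^r)=\Big(y^r_l\ \overline{F^{r-1}_{l-t}(y^1,\dots,y^{r-1})}\Big)_{l\in S}. \tag{6}$$
If $r<L$, take $2r$ fresh arrays, common to all $t$. Let $A_j$ be the value of $A^r_t$ on the $j$-th rows of the first $r$ arrays, and $A'_j$ its value on those of the last $r$. Let $p^r_t$ be a unit eigenvector for the largest eigenvalue of
$$\hat H=\frac1{2J}\sum_{j=1}^J\big(A_jA_j'^*+A'_jA_j^*\big), \tag{7}$$
and set $F^r_t=(p^r_t)^*A^r_t$. Only $|t|\le rK$ has to be considered, since $A^r_t$ and $F^r_t$ vanish otherwise.

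By induction, applying $R_\alpha$ to all the arguments multiplies $A^r_t$ and $F^r_t$ by $e^{-it\alpha}$. Hence the unknown shifts cancel in (7) and in $A^L_0$.

To end the pass, let $V$ be the average over $j$ of $A^L_0$, evaluated on the $j$-th rows of $L$ fresh arrays. Let $U_l$ be the value of $F^{L-1}_l$ on the first rows of $L-1$ further fresh arrays. The pass returns
$$B=\Big\{l\in S:\ |U_l|\ge\tfrac14\max_{l'\in S}|U_{l'}|\Big\},\qquad \tilde x_l=V_l/\overline{U_l}\quad(l\in B), \tag{8}$$
where division by zero gives zero.

Thus $V_l$ is a mean of rephased coefficients, as in [11], but the rephasing is done by a learned polynomial instead of an estimated shift. The step $r=2$ suggests where (2) comes from. It consists of about $K$ principal component analyses in dimension $K$, each with a spike of order $\|x\|^4/K$, and such a spike is visible when it exceeds $\sqrt{K/J}$.

**The estimator.** For each $K\le K_n$ we form the following candidates, extended by zero.

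1. The first candidate is $P(\{1,\dots,K\})$.
2. If $K\le J$, take a fresh array $Y$ and set $S_0=\{l\le K:|Y_{1l}|\ge2\sqrt L\}$ and $S_1=\{1,\dots,K\}\setminus S_0$. For $i=1,\dots,L$, run a pass on $S_i$, obtain $B_i$, and set $S_{i+1}=S_i\setminus B_i$. For each $i=0,\dots,L$, form the candidate which equals $P(S_0)$ on $S_0$ and the outputs (8) on $B_1,\dots,B_i$.

Different values of $K$ share the same arrays. Let $\hat x$ be the candidate nearest to the first row of a fresh array, and let $\hat c$ be the projection of $\sqrt{M/n}\,\hat x$ on the unit ball. With a last fresh array $Y$, let $\hat\alpha_j$ minimize $\|Y_j-R_\beta\hat x\|$ over $G$.

At most $L^3+L^2+9\le M$ arrays are used. The functions $F^r_t$ are evaluated through the recursion (6) and are never expanded. The total cost is $O(L^4Jn^4)$ arithmetic operations and $O(L^3n^2)$ leading eigenvectors in dimension at most $n$. The proof tolerates an error $1/J$ in each Rayleigh quotient.

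**Theorem 2.1** *For every $c$ with $\|c\|\le1$ and all shifts $\alpha_2,\dots,\alpha_J$,*
$$\mathbb E\|\hat c-c\|^2+\mathbb E\max_{j}\|R_{\hat\alpha_j}c-R_{\alpha_j}c\|^2\le C\min_{1\le K\le K_n}\Big\{\sum_{l>K}|c_l|^2+\frac{L^6}{n}\Big(1+\frac KJ+\psi(K,J)\Big)\Big\}.$$

Call an event *likely* if it fails with probability at most $(nJL)^Ce^{-L}$, where $C$ does not depend on $C_0$. An intersection of polynomially many such events is likely. For $C_0$ large, the final failure probability in our proofs is thus at most $1/n$.

**Proof 2.2 (Proof of Theorem 2.1)** Fix $K$ and write $\psi=\psi(K,J)$. We first show that, on a likely event, some candidate $y$ satisfies
$$\|y-x\|^2\le\sum_{l>K}|x_l|^2+CL^3(1+K/J+\psi). \tag{9}$$
If $K>J$, then $\psi=\sqrt K$, and Proposition 5.2 gives (9) for the first candidate.

Suppose that $K\le J$. It is likely that all the noise entries used to define $S_0$ have modulus at most $\sqrt L$. Then $|x_l|^2\ge L$ on $S_0$ and $|x_l|^2\le9L$ on $S_1$. By Proposition 5.2, the squared error on $S_0$ is at most $CL$.

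Apply Proposition 5.4 to each pass, conditionally on the earlier arrays. As long as $\|x_{S_i}\|^2\ge C_1L^3(1+\psi)$, the $i$-th pass multiplies the remaining energy by at most $7/8$ and makes a squared error of at most $CL^2$. Since $(7/8)^L\|x\|^2<1$, the remaining energy falls below this threshold after at most $L$ passes. The candidate which stops at the first such time satisfies (9).

By Lemma 5.1, $\|\hat x-x\|\le\|y-x\|+2\sqrt L$. The same lemma and (5) give
$$\|R_{\hat\alpha_j}\hat x-R_{\alpha_j}x\|\le\|\hat x-x\|+1+2\sqrt L\quad\text{for all }j.$$
Hence $\|R_{\hat\alpha_j}x-R_{\alpha_j}x\|\le2\|\hat x-x\|+1+2\sqrt L$. We square these bounds, multiply them by $M/n$ and add the contribution of the frequencies above $K_n$. Projecting on the unit ball does not increase the error. Off the likely event, both losses are at most $4$, which adds at most $8/n$. ∎

## 3. Lower bound for polynomial estimators

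A statistic has *degree at most $D$* if its coordinates are complex polynomials of degree at most $D$ in the real and imaginary parts of the $d_{jl}$.

Fix an integer $k\ge2$ and $\rho>0$, and consider the band-pass pattern
$$c_l=\sqrt{\frac{\rho}{nk}}\,e^{i\phi_l}\quad(k<l\le2k),\qquad c_l=0\ \text{ otherwise}. \tag{10}$$
The phases $\phi_l$ and the shifts $\alpha_2,\dots,\alpha_J$ are independent and uniform. Note that $n\|c\|^2=\rho$.

**Theorem 3.1** *Assume that $\rho\le\eta\,\psi(k,J)/(D+1)^3$, with $\eta\le1/2$.*

*(i) Every estimator $\tilde c$ of degree at most $D$ satisfies*
$$n\,\mathbb E\|\tilde c-c\|^2\ge\rho-2\eta^2.$$

*(ii) For every scalar statistic $Q$ of degree at most $D$, and every square integrable function $g$ on the circle with mean zero,*
$$|\mathbb E\,Q\,g(\alpha_2)|^2\le2\eta^2\ \mathbb E|Q|^2\ \mathbb E|g(\alpha_2)|^2.$$

**Remark 3.2** The zero estimator gives the value $\rho$ in (i). If $\rho$ is smaller than $\psi$ by a power of $k$, the theorem covers degrees up to a power of $k$. The failure of such polynomials is a standard form of evidence for computational hardness [17]. It does not prove hardness, and the general heuristic has counterexamples [6]. Note also that the estimator of Section 2 is not itself a polynomial.

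**Proof 3.3 (Proof of Theorem 3.1)** We may assume that all frequencies up to $2k$ are observed, since this only enlarges the class of statistics. Put $z_{jl}=\sqrt n\,e^{-il\alpha_j}c_l$. Add one independent uniform angle to all the shifts, and $l$ times this angle to each $\phi_l$. This leaves $z$ unchanged. So we may take $\alpha_1,\dots,\alpha_J$ and the $\phi_l$ independent and uniform, the shift in (ii) becoming $\alpha_2-\alpha_1$.

We use Theorem 2.2 of [17], in its cumulant form. Let a real random vector $Z$ be observed in independent $\mathcal N(0,I)$ noise, and let $X$ be a real function of $Z$; both are bounded here. If $\Pi$ is the orthogonal projection in $\mathbb L^2$ on polynomials of degree at most $D$ in the observation, then
$$\mathbb E|\Pi X|^2\le\sum_{m=0}^D\frac1{m!}\sum_{i_1,\dots,i_m}|\kappa(X,Z_{i_1},\dots,Z_{i_m})|^2=:\Gamma(X), \tag{11}$$
where $\kappa$ denotes the joint cumulant. Adding the bounds for the real and imaginary parts extends (11) to complex $X$.

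In our case $Z=\sqrt2(\operatorname{Re}z,\operatorname{Im}z)$. The passage from $Z$ to $(z,\bar z)$ is unitary, and cumulants are multilinear. So $\Gamma(X)$ is unchanged if the $Z_i$ range over the $z_{jl}$ and their conjugates.

Both $z_{1l}$ and $e^{iq(\alpha_2-\alpha_1)}$ are functions of $z$, because the band contains two consecutive frequencies. Now
$$n\,\mathbb E\|\tilde c-c\|^2\ge\sum_{k<l\le2k}\big(\mathbb E|z_{1l}|^2-\mathbb E|\Pi z_{1l}|^2\big),$$
so (i) follows from (11) and Proposition 5.5. For (ii), expand $g$ in Fourier series. By the Cauchy–Schwarz inequality, the left side is at most
$$\mathbb E|Q|^2\ \mathbb E|g|^2\ \sum_{q\ne0}\mathbb E\big|\Pi e^{iq(\alpha_2-\alpha_1)}\big|^2,$$
and Proposition 5.5 applies again. ∎

## 4. Applications

**Number of curves needed**

Let $c$ be any pattern of bandwidth $K\le K_n$, and let $\rho=n\|c\|^2$. Given $\varepsilon\in(0,1)$, put $\rho'=\varepsilon\rho/(CL^6)$ and assume that $\rho'\ge1$. Theorem 2.1 gives $\mathbb E\|\hat c-c\|^2\le\varepsilon\|c\|^2$ as soon as
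$$J\ge\begin{cases}K/\rho'&\text{if }\rho'\ge\sqrt K,\\ K^3/\rho'^4&\text{if }\rho'<\sqrt K.\end{cases}$$
By Theorem 3.1 with $k=\lfloor K/2\rfloor$, estimators of polylogarithmic degree cannot improve the threshold $\sqrt K$ or the number $K^3/\rho^4$ by more than logarithmic factors.

In the notation of [16], where $\rho$ is of order $K/\sigma^2$, the second case is the range $\sqrt K\ll\sigma^2\ll K$. There our estimator uses about $\sigma^8/K$ curves, while exhaustive search uses about $\sigma^2$.

**Rates over Sobolev balls**

For $s\ge1/2$, let $\Theta_s=\{c:\sum_l l^{2s}|c_l|^2\le1\}$. Let $\mathcal R(\tilde c)$ be the supremum of $\mathbb E\|\tilde c-c\|^2$ over $\Theta_s$ and over all shifts. Set
$$r_0=n^{-1}+(nJ)^{-\frac{2s}{2s+1}},\qquad r_1=\min\Big\{n^{-\frac{4s}{4s+1}},\ (n^4J)^{-\frac{2s}{8s+3}}\Big\}.$$

**Theorem 4.1** *There is $a_s>0$ such that the following hold for all $n$ and $J$.*

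*(i) Over all estimators, $a_sr_0\le\inf\mathcal R(\tilde c)\le CL^4r_0$.*

*(ii) The polynomial-time estimator $\hat c$, which does not depend on $s$, satisfies $\mathcal R(\hat c)\le CL^6(r_0+r_1)$.*

*(iii) Every estimator of degree at most $D$ satisfies $\mathcal R(\tilde c)\ge a_s\big(r_0+r_1/(D+1)^3\big)$.*

Part (i) is a benchmark in the spirit of [5], [16] and [9], and rests on standard arguments. The rate $r_0+r_1$ has four regimes.

| Number of curves | Order of $r_0+r_1$ |
|---|---|
| $J\le n^{1/(4s+1)}$ | $(nJ)^{-2s/(2s+1)}$ |
| $n^{1/(4s+1)}\le J\le n^{2/(4s+1)}$ | $n^{-4s/(4s+1)}$ |
| $n^{2/(4s+1)}\le J\le n^{3/(2s)}$ | $(n^4J)^{-2s/(8s+3)}$ |
| $J\ge n^{3/(2s)}$ | $n^{-1}$ |

Inside the two middle regimes, this rate is polynomially slower than the minimax rate. In the second one, additional curves bring no gain at all. The accuracy $1/n$ is reached with $n^{3/(2s)}$ curves, whereas $n^{1/(2s)}$ curves are statistically sufficient. The gap comes from weak patterns with no low frequencies, which the assumptions of [5] exclude.

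**Proof 4.2 (Proof of Theorem 4.1)** Let $K'=(nJ)^{1/(2s+1)}$, and let $K''>1$ solve $K^{-2s}=\psi(K,J)/n$. Then $(K'')^{-2s}=r_1$. Since $K_n^{-2s}\le3/n$, Theorem 2.1 with $K=\lfloor\min(K',K'',K_n)\rfloor$ gives (ii).

*Upper bound in (i).* Take $K=\lfloor\min(K',K_n)\rfloor$, and restrict $x$ and the arrays (4) to $l\le K$. Minimize $\sum_j\|Y_j-R_{\beta_j}y\|^2$ over $y\in\mathbb C^K$ and $\beta\in G^J$. This is the criterion of [11] with weights $\mathbf 1_{\{l\le K\}}$, minimized by exhaustive search.

Let $\hat Z=(R_{\hat\beta_j}\hat y)_j$ be the fit and let $Z=(R_{\alpha_j}x)_j$. By (5), some admissible $Z^\circ$ is within Frobenius distance $\sqrt J$ of $Z$. The difference $\hat Z-Z^\circ$ lies in one of $n^{2J}$ fixed subspaces of dimension at most $K+1$. By the chi-square tail bound, it is likely that the projection of the noise on each of them has squared norm at most $C(K+JL)$. Comparing the criterion at $\hat Z$ and at $Z^\circ$ then gives $\|\hat Z-Z\|_F^2\le C(K+JL)$.

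So one row has squared error at most $C(K/J+L)$. By (5), the same order of bound holds for $\|R_\beta\hat y-x\|^2$, for some $\beta\in G$. We select among the $R_\beta\hat y$ with a fresh first row (Lemma 5.1), and conclude as in Proof 2.2.

*Lower bound in (i).* When all shifts vanish, (3) reduces to a Gaussian sequence model with noise variance $1/(nJ)$. This gives the classical term $(nJ)^{-2s/(2s+1)}$; see [18].

Next, compare $c=(1,0,\dots)$ and zero shifts with $c'=(e^{i\gamma},0,\dots)$ and $\alpha'_j=\gamma$ for $j\ge2$, where $|1-e^{i\gamma}|^2=1/n$. Only the law of the first curve changes, and the Kullback divergence is $1$. The two-point method gives the term $1/n$.

*Part (iii).* Take $k=\lceil K''\rceil\le2K''$ and $\rho=4^{-2s}nr_1/(D+1)^3$. The pattern (10) belongs to $\Theta_s$. Theorem 3.1 applies with $\eta=1/4$, because $nr_1=\psi(K'',J)\le\psi(k,J)$. Thus $\mathcal R(\tilde c)\ge(\rho-1)/n$. Together with the lower bound in (i), which absorbs the term $-1/n$, this proves (iii). ∎

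## 5. Technical Lemmas

The first four statements are used for Theorem 2.1, and the last one for Theorem 3.1.

**Lemma 5.1** *Let $Y=z+\xi$ with $\xi$ standard complex Gaussian, and let $\hat y$ be the point nearest to $Y$ in a fixed list of $N$ vectors. With probability at least $1-N^2e^{-L}$, every $y$ in the list satisfies*
$$\|\hat y-z\|^2\le\|y-z\|^2+2\sqrt L\,\|\hat y-y\|,$$
*and hence $\|\hat y-z\|\le\|y-z\|+2\sqrt L$.*

**Proposition 5.2** *Fix $S\subset\{1,\dots,K\}$. It is likely that $\|P(S)-x_S\|^2\le CL(\sqrt K+K/J)$. If $|x_l|^2\ge L$ on $S$, then $\sqrt K$ may be replaced by $1$.*

For a fixed $S$, put $\mu_l=|x_l|^2\mathbf 1_{\{l\in S\}}$. Let $b_0=1$ and
$$b_m=\max_{t\in\mathbb Z,\ \epsilon\in\{\pm1\}^m}\ \sum_{\epsilon_1l_1+\dots+\epsilon_ml_m=t}\mu_{l_1}\cdots\mu_{l_m},\qquad N_r=\sum_{m=1}^r\binom rmL^mb_{r-m}.$$
We write $\|X\|_L=(\mathbb E|X|^L)^{1/L}$.

**Lemma 5.3** *Fix the unit vectors of the levels below $r$, and let*
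$$\zeta=A^r_t(x+\xi^1,\dots,x+\xi^r)-A^r_t(x,\dots,x),$$
*with independent standard complex Gaussian vectors $\xi^i$. Then $\zeta$ is centered. If $\zeta^{\rm av}$ is the average of $J'\ge1$ independent copies of $\zeta$, then for every unit vector $p$,*
$$\|p^*\zeta^{\rm av}\|_L^2\le N_r/J',\qquad\big\|\,\|\zeta^{\rm av}\|\,\big\|_L^2\le KN_r/J'.$$

**Proposition 5.4** *There is an absolute constant $C_1$ with the following property. Let $K\le J$ and $S\subset\{1,\dots,K\}$. Assume that $|x_l|^2\le9L$ on $S$ and that*
$$\rho:=\|x_S\|^2\ge C_1L^3\big(1+\psi(K,J)\big).$$
*Then it is likely that the pass on $S$ returns $B$ and $\tilde x$ with*
$$\|x_B\|^2\ge\rho/8,\qquad\|\tilde x-x_B\|^2\le CL^2.$$

**Proposition 5.5** *Under the assumptions of Theorem 3.1, with the notation of Proof 3.3,*
$$\sum_{k<l\le2k}\Gamma(z_{1l})\le2\eta^2,\qquad\sum_{q\in\mathbb Z\setminus\{0\}}\Gamma\big(e^{iq(\alpha_2-\alpha_1)}\big)\le2\eta^2.$$

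## 6. Appendix

We use two known inequalities. The first is Gaussian hypercontractivity [12, Chapter 5]. If $X$ is a polynomial in Gaussian variables, with chaos components $X_m$, then for $q\ge2$,
$$\|X\|_q^2\le\sum_m(q-1)^m\,\mathbb E|X_m|^2. \tag{12}$$

The second is the matrix Rosenthal inequality, which follows from [7, Theorem A.1] by symmetrization and Hermitian dilation. Let $Z_j$ be independent centered square matrices of size at most $K$, and let $\sigma^2=\max\{\|\sum_j\mathbb EZ_jZ_j^*\|,\|\sum_j\mathbb EZ_j^*Z_j\|\}$. For $q\ge\max(2,\log K)$,
$$\Big(\mathbb E\Big\|\sum_jZ_j\Big\|^q\Big)^{1/q}\le C\sqrt q\,\sigma+Cq\Big(\mathbb E\max_j\|Z_j\|^q\Big)^{1/q}. \tag{13}$$

We also use Markov's inequality in the form $\mathbb P(|X|>e\|X\|_L)\le e^{-L}$.

**Proof 6.1 (Proof of Lemma 5.1)** For a fixed vector $u$, the variable $\operatorname{Re}\langle\xi,u\rangle$ is $\mathcal N(0,\|u\|^2/2)$. It exceeds $\sqrt L\|u\|$ with probability at most $e^{-L}$. Apply this to all differences of two vectors of the list, and expand $\|Y-\hat y\|^2\le\|Y-y\|^2$. This gives the first inequality. The second follows from $\|\hat y-y\|\le\|\hat y-z\|+\|y-z\|$. ∎

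**Proof 6.2 (Proof of Proposition 5.2)** All vectors are restricted to $S$. Write $Y'_1=x+\xi'$, fix $j$, and put $\Delta(\beta)=\|R_\beta x-R_{\alpha_j}x\|$. Then
$$\|R_\beta Y'_1-R_{\alpha_j}x\|^2=\Delta(\beta)^2+2\operatorname{Re}\langle\xi',x-R_{\alpha_j-\beta}x\rangle+\|\xi'\|^2.$$
It is likely that $\max_l|\xi'_l|\le\sqrt L$, and that the middle term has modulus at most $2\sqrt L\,\Delta(\beta)$ for all $j$ and all $\beta\in G$.

Choose $\beta^\circ\in G$ with $\Delta(\beta^\circ)\le1$, and write $\Delta=\Delta(\beta_j)$. Lemma 5.1, applied conditionally on $Y'$, gives
$$\Delta^2\le1+4\sqrt L\,(\Delta+1)+2\sqrt L\,\|(R_{\beta_j}-R_{\beta^\circ})\xi'\|.$$
The last norm is at most $2\sqrt{KL}$, so $\Delta^2\le CL\sqrt K$. If $|x_l|^2\ge L$ on $S$, then $|\xi'_l|\le|x_l|$ for every $l\in S$. That norm is then at most $\|(R_{\beta_j}-R_{\beta^\circ})x\|\le\Delta+1$, so $\Delta^2\le CL$.

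Finally, $P(S)-x$ is the average of the vectors $R_{\alpha_j-\beta_j}x-x$, plus a Gaussian vector whose coordinates have variance $1/J$. It is likely that the latter has squared norm at most $KL/J$. ∎

**Proof 6.3 (Proof of Lemma 5.3)** By induction on (6),
$$p^*A^r_t(y^1,\dots,y^r)=\sum_{l_r-l_{r-1}+\dots\pm l_1=t}\tau(l_1,\dots,l_r)\ y^r_{l_r}\,\overline{y^{r-1}_{l_{r-1}}}\,y^{r-2}_{l_{r-2}}\cdots,$$
where all indices lie in $S$, the conjugations alternate, and $\sum|\tau|^2\le1$.

Substitute $y^i=x+\xi^i$ and expand. This gives $p^*\zeta=\sum_{I\ne\emptyset}X_I$, where $I\subset\{1,\dots,r\}$ is the set of positions occupied by noise. The $X_I$ are centered and orthogonal, and $X_I$ belongs to the chaos of order $|I|$.

The noise monomials in $X_I$ are orthonormal, and are indexed by $l_I=(l_i)_{i\in I}$. Once $l_I$ is fixed, a signed sum of the other indices is fixed. By the Cauchy–Schwarz inequality, the coefficient of this monomial therefore has squared modulus at most $b_{r-|I|}\sum_{l_{I^c}}|\tau(l)|^2$. Summing over $l_I$ gives $\mathbb E|X_I|^2\le b_{r-|I|}$.

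Averaging divides the variance of each chaos component by $J'$. The first bound now follows from (12). The second follows from the first, applied to each coordinate, and from the triangle inequality in $\mathbb L^{L/2}$. ∎

**Proof 6.4 (Proof of Proposition 5.4)** We proceed in five steps.

*Step 1: size of the signal and of the noise.* Define
$$W_r(t)=\sum_{l_r-l_{r-1}+\dots\pm l_1=t}\mu_{l_1}\cdots\mu_{l_r},\qquad\Lambda^L=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_l\mu_le^{il\theta}\Big|^Ld\theta.$$
Then $W_r(t)=\sum_l\mu_lW_{r-1}(l-t)$. Since $L$ is even, $W_L(0)=\Lambda^L$.

Fourier inversion and Hölder's inequality give $b_m\le\Lambda^m$ for $m\le L$. Bounding one factor by $9L$ also gives $b_m\le9L\rho^{m-1}$ for $m\ge1$. The function $W_L$ has total mass $\rho^L$, is supported on at most $LK$ points, and is bounded by $\Lambda^L$. Hence
$$\Lambda^L\ge\frac{\rho^L}{LK}\ge(\rho/2)^L. \tag{14}$$
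For $C_1$ large, we get $\Lambda\ge\rho/2\ge2L^2$. Use $\binom rmL^m\le L^{2m}$ and sum the geometric series, treating the term $m=r$ separately for the second bound. For $2\le r\le L$, this yields
$$N_r\le2L^2\Lambda^{r-1},\qquad N_r\le18L^3\rho^{r-2}+L^r\le19L^3\rho^{r-2}. \tag{15}$$

*Step 2: one projection.* Put $v^r_t=A^r_t(x,\dots,x)$ and $u^r_t=F^r_t(x,\dots,x)$. Fix $2\le r<L$ and $t$, condition on the lower levels, and write $v=v^r_t$. The shifts cancel in (7), so $\hat H$ is the Hermitian part of
$$\frac1J\sum_j(v+\zeta_j)(v+\zeta'_j)^*,$$
where the $\zeta_j,\zeta'_j$ are independent copies of the vector $\zeta$ of Lemma 5.3.

By that lemma, it is likely that the two terms linear in the noise have total norm at most $2e\|v\|\sqrt{KN_r/J}$. For $Z_j=\zeta_j\zeta_j'^*$, the lemma gives $\sigma^2\le JKN_r^2$ and
$$(\mathbb E\max_j\|Z_j\|^L)^{1/L}\le J^{1/L}KN_r\le eKN_r.$$
By (13) and $K\le J$, it is likely that $\|J^{-1}\sum_jZ_j\|\le CLN_r\sqrt{K/J}$. Using $2ab\le a^2/(8L)+8Lb^2$ for the linear terms, we obtain
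$$\|\hat H-vv^*\|\le\frac{\|v\|^2}{8L}+CLN_r\sqrt{K/J}.$$

A leading eigenvector $p$ of $\hat H$ satisfies $|p^*v|^2\ge\|v\|^2-2\|\hat H-vv^*\|$. With the second bound in (15), it is thus likely that, for all $2\le r<L$ and all $t$,
$$\Big(1-\frac1{4L}\Big)\|v^r_t\|^2-\delta\rho^{r-2}\le|u^r_t|^2\le\|v^r_t\|^2,\qquad\delta=CL^4\sqrt{K/J}. \tag{16}$$

*Step 3: accumulation of the losses.* We have $|u^1_t|^2=W_1(t)$ and $\|v^r_t\|^2=\sum_l\mu_l|u^{r-1}_{l-t}|^2$. Since $\sum_l\mu_l=\rho$, induction with (16) gives, for $r<L$,
$$\Big(1-\frac1{4L}\Big)^rW_r(t)-r\delta\rho^{r-2}\le|u^r_t|^2\le W_r(t).$$
Write $u_l=u^{L-1}_l$. By (14), and because $K^{3/2}J^{-1/2}=\psi(K,J)^2$ when $K\le J$,
$$\sum_l\mu_l|u_l|^2\ge\frac34\Lambda^L-L\delta\rho^{L-2}\ge\Lambda^L\Big(\frac34-\frac{CL^6\psi(K,J)^2}{\rho^2}\Big)\ge\frac{\Lambda^L}2$$
for $C_1$ large. Set $\lambda^2=\Lambda^{L-1}$. We have shown that
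$$|u_l|\le\lambda\ \text{ for all }l,\qquad\sum_l\mu_l|u_l|^2\ge\rho\lambda^2/4. \tag{17}$$

*Step 4: the set $B$.* The mean of $U_l$ is $u_l$, because $\alpha_1=0$. The mean of $V_l$ is $x_l\overline{u_l}$, whatever the shifts. By Lemma 5.3 and the first bound in (15), it is likely that
$$\max_{l\in S}|U_l-u_l|\le\frac{2eL\lambda}{\sqrt\rho}\le\frac\lambda{100},\qquad\sum_{l\in S}|V_l-x_l\overline{u_l}|^2\le2e^2L^2\lambda^2\frac KJ. \tag{18}$$
By (17), $\max_{l\in S}|u_l|$ lies between $\lambda/2$ and $\lambda$. The definition (8) then gives $|U_l|\ge\lambda/10$ on $B$ and $|u_l|\le\lambda/3$ on $S\setminus B$. So (17) implies $\rho/4\le\|x_B\|^2+\rho/9$, and therefore $\|x_B\|^2\ge\rho/8$.

*Step 5: the error on $B$.* For $l\in B$,
$$\tilde x_l-x_l=\frac{(V_l-x_l\overline{u_l})+x_l(\overline{u_l}-\overline{U_l})}{\overline{U_l}}.$$
Hence, by (18),
$$\|\tilde x-x_B\|^2\le\frac{200}{\lambda^2}\Big(2e^2L^2\lambda^2\frac KJ+\rho\cdot\frac{4e^2L^2\lambda^2}\rho\Big)\le CL^2.\qquad∎$$

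**Proof 6.5 (Proof of Proposition 5.5)** We treat both sums together. Call a *letter* an occurrence of $z_{jl}$ or $\bar z_{jl}$, with $k<l\le2k$, among the arguments of a cumulant in (11). In the first sum, the target $z_{1l}$ counts as a letter, and curve $1$ is called a *root*. In the second sum, curves $1$ and $2$ are the roots.

We use two standard facts. A joint cumulant vanishes if its arguments split into two independent non-empty families. Moreover,
$$\kappa(X_0,\dots,X_m)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\mathbb E\prod_{i\in I}X_i, \tag{19}$$
where $\pi$ ranges over the partitions of $\{0,\dots,m\}$. The sum $\sum_\pi(|\pi|-1)!$ counts ordered partitions whose first block contains $0$, so it is at most $(m+1)^m$.

Consider a non-zero cumulant with $m+1$ arguments.

*It defines a circulation.* Each argument is a multiple of a character of the independent uniform angles $\phi_l,\alpha_j$. Some term of (19) is non-zero, so the product of all the arguments is constant. In particular, each frequency $l$ occurs as many times with a conjugate as without.

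We may thus pair the letters into couples $(z_{jl},\bar z_{j'l})$. View such a couple as an edge from $j$ to $j'$ with label $l$, loops being allowed. In the second sum, add a *special* edge from $1$ to $2$ with label $q$. The vertices are the curves which occur. Since the product does not depend on any $\alpha_j$, the incoming and outgoing labels have the same sum at each vertex. The net flow across every cut is then zero. As all labels are non-zero, no edge is a bridge.

*The graph may be taken connected.* Choose the pairing with the fewest connected components. Suppose that two ordinary edges with the same label lie in different components. Neither is a bridge, so exchanging their heads merges the two components, which contradicts the choice of the pairing. Hence distinct components involve disjoint sets of angles, and are independent. As the cumulant is non-zero, there is only one component.

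*Each non-root vertex $j$ carries at least four letters.* One letter cannot balance. Three letters cannot balance either, because two frequencies in $(k,2k]$ have a sum greater than $2k$. Two balanced letters must be $z_{jl}$ and $\bar z_{jl}$. In that case $\alpha_j$ occurs nowhere else, so $z_{jl}$ is independent of the other arguments, and the cumulant would vanish.

Let $h\ge1$ be the number of ordinary edges and $\nu$ the number of non-root vertices. We have just shown that $\nu\le h/2$. Also, $m=2h-1$ in the first sum and $m=2h$ in the second.

*Counting.* For a given $m$, the target and the other arguments are determined by the following choices.

- The oriented pairing of the positions of the letters has at most $m!$ possibilities. Indeed, there are $(2h)!/h!$ oriented pairings, and half as many in the first sum, where the target is not conjugated.
- The assignment of the $m$ positions to the roots and to unnamed non-root vertices has at most $(m+1)^m$ possibilities. It determines $\nu$.
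- The names of the non-root vertices have at most $J^\nu$ possibilities.
- The labels have at most $k^{h-\nu}$ possibilities. To see this, take a spanning tree, containing the special edge if there is one. It has $\nu$ ordinary edges. A circulation is determined by its labels outside the tree, and this includes the frequency $l$ or $q$ of the target.

Each letter has modulus $\sqrt{\rho/k}$, so (19) gives $|\kappa|\le(m+1)^m(\rho/k)^h$. Since $m\le\min(D,2h)$ and $\nu\le h/2$, each of the two sums is at most
$$\sum_{h\ge1}(D+1)^{6h}\Big(\frac{\rho^2}k\Big)^h\max\Big(1,\frac Jk\Big)^{h/2}=\sum_{h\ge1}\Big(\frac{(D+1)^3\rho}{\psi(k,J)}\Big)^{2h}\le\frac{\eta^2}{1-\eta^2}\le2\eta^2.\qquad∎$$
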